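\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}
\title[The blow-up set of a quasilinear Hardy-H\'enon equation]{The size of the blow-up set for a Hardy-H\'enon equation with quasilinear degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up set of non-negative solutions to
\[ \partial_t u=\Delta u^m+|x|^\sigma u^p,\qquad t\in(0,T),\ x\in\R^N, \]
is studied for $p>m>1$ and $\sigma>-2$, with no symmetry or monotonicity assumption. When $p<m(N+2)/(N-2)_+$, its Hausdorff dimension is at most $N-\delta$, where $\delta>0$ depends only on $N$, $m$ and $p$. In particular, it has zero Lebesgue measure, which is false for $p=m$. The result covers all bounded data when $\sigma<0$, all solutions which depend on $x$ when $\sigma=0$, and compactly supported solutions when $\sigma>0$. The points where blow-up follows the ordinary differential equation form a set of dimension at most $N-1$. For every $p>m$ and type~I blow-up, a local dichotomy holds: either these two bounds are valid, or the solution blows up everywhere like the ordinary differential equation. The Giga-Kohn monotonicity formula, which is not available for $m>1$, is replaced by an improvement of flatness driven by the thickness of the blow-up set, and by unique continuation.
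\end{abstract}
\maketitle

\section{Introduction}

This work is concerned with the set of points at which a non-negative solution to
\begin{equation}\label{eq1}
\partial_t u=\Delta u^m+|x|^\sigma u^p,\qquad t\in(0,T),\ x\in\R^N,
\end{equation}
becomes unbounded as $t\to T$. Throughout the paper,
\begin{equation}\label{exp}
p>m>1,\qquad \sigma>-2.
\end{equation}
For $\sigma\in(\max\{-2,-N\},0)$, Iagar and Lauren\c{c}ot \cite{IL25} developed the Cauchy theory of \eqref{eq1} and determined \emph{when} blow-up occurs. It never does for $1<p\le p_G:=1-\sigma(m-1)/2$. It always does for $p_G<p\le p_F:=m+(\sigma+2)/N$, the part $p>m$ being due to Qi \cite{Qi}, and it depends on the data for $p>p_F$. The next question is \emph{where} it occurs.

For $\sigma=0$, the expected answer is the classification into three regimes of Samarskii, Galaktionov, Kurdyumov and Mikhailov \cite[Chapter~IV]{SGKM}, see also \cite{GV}. Blow-up should fill the whole space if $p<m$, a region of positive measure if $p=m$, and a set of measure zero if $p>m$. This picture comes from self-similar solutions. For $p=m$, the blow-up set of non-radial solutions is described in \cite{CdPE}. For $p>m$, finiteness of the blow-up set in one dimension and single point blow-up for classes of radial solutions are obtained in \cite{SGKM,Su,MS} by comparison and intersection arguments, and \cite{MS} also localizes the blow-up set of compactly supported solutions. For $\sigma>0$, blow-up sets of radial solutions with $p<m$ are studied in \cite{FIS}. To the best of our knowledge, for $p>m$ and $N\ge2$ it was not known whether the blow-up set of a general solution has measure zero, even when $\sigma=0$.

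For $m=1$, $\sigma=0$ and subcritical $p$, the question was settled by Vel\'azquez \cite{Ve}: the blow-up set of a non-constant solution has dimension at most $N-1$. His proof starts from the theorem of Giga and Kohn \cite{GK85,GK89} that, near every blow-up point, the solution behaves like a solution to $u'=u^p$. That theorem rests on a monotonicity formula with a Gaussian weight. For $m>1$ no such formula is known in the non-radial setting, and the conclusion itself is false, since there are non-constant self-similar profiles in the subcritical range \cite[Chapter~IV]{SGKM}. Moreover, the equation degenerates where $u=0$, and for $\sigma\ne0$ it has no non-trivial homogeneous solution around which to linearize.

We prove here that the blow-up set has measure zero, and in fact dimension less than $N$, without classifying the blow-up profiles.

\section{Main results}

We set $\Omega_0=\R^N$ and $\Omega_\sigma=\R^N\setminus\{0\}$ for $\sigma\neq0$. The following parameters are used throughout:
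\begin{equation*}
\begin{aligned}
&\alpha=\frac1{p-1},\qquad \beta=\frac{p-m}{2(p-1)}\in\Big(0,\frac12\Big),\qquad q=\frac\alpha\beta=\frac2{p-m},\qquad \kappa=\alpha^\alpha,\\
&p_S=\frac{m(N+2)}{(N-2)_+},\qquad \tau=T-t,\qquad \theta=\tau^{2\beta}.
\end{aligned}
\end{equation*}

\begin{definition}
Let $\Omega\subset\Omega_\sigma$ be open. A solution to \eqref{eq1} on $(t_0,T)\times\Omega$ is a continuous function $u\ge0$ with $\nabla u^m\in L^2_{\rm loc}$ which satisfies \eqref{eq1} in the sense of distributions. Its blow-up set $\Sigma=\Sigma(u)$ consists of the points $x_0\in\Omega$ such that $u$ is unbounded in every neighborhood of $(T,x_0)$. We call $x_0$ flat, and write $x_0\in\Sigma_{\rm flat}$, if
\[ \lim_{t\to T}\,(|x_0|^\sigma\tau)^\alpha\,u(t,x_0+\tau^\beta y)=\kappa\quad\text{locally uniformly in } y\in\R^N. \]
\end{definition}

Leaving out the origin changes $\Sigma$ by at most one point. We write $\dim$ for the Hausdorff dimension.

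\medskip
\noindent\textbf{A. Size of the blow-up set}. Our main result is the following.

\begin{theorem}\label{th.main}
Assume \eqref{exp} and $p<p_S$. There is $\delta>0$, depending only on $N$, $m$ and $p$, with the following property. Let $u$ be a solution to \eqref{eq1} on $(0,T)\times\Omega_\sigma$ such that either
\begin{itemize}
\item[(a)] $|x|^{\sigma\alpha}u(t_0,x)\to0$ as $|x|\to\infty$ for some $t_0\in(0,T)$, or
\item[(b)] $\sigma=0$ and $u$ is not a function of $t$ alone.
\end{itemize}
Then
\begin{equation}\label{dim}
\dim\Sigma\le N-\delta,\qquad \dim\Sigma_{\rm flat}\le N-1.
\end{equation}
In case (a), $\Sigma$ is also bounded.
\end{theorem}

When $\sigma<0$, condition (a) holds as soon as $u(t_0)$ is bounded. Since the solutions of \cite{IL25} are continuous in $(0,T)\times\Omega_\sigma$ by \cite{DB}, we obtain the following consequence.

\begin{corollary}
Let $\sigma\in(\max\{-2,-N\},0)$, $1<m<p<p_S$ and $u_0\in L^1_+(\R^N)\cap L^\infty(\R^N)$. If the maximal solution given by \cite[Corollary~2.7]{IL25} blows up, then it remains locally bounded outside a compact set of dimension at most $N-\delta$.
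\end{corollary}

The condition $p>m$ is sharp. For $p=m$, the compactly supported function $v_*$ of \cite{IL} gives the solution $\tau^{-1/(m-1)}v_*^{1/m}$, whose blow-up set has non-empty interior. The range of $p$ in Theorem~\ref{th.main} does not depend on $\sigma$, so for $\sigma<0$ it extends beyond the Hardy-Sobolev exponent.

\medskip
\noindent\textbf{B. A local dichotomy}. Theorem~\ref{th.main} follows from a local statement, which involves no initial or boundary condition and allows any $p>m$.

\begin{theorem}\label{th.local}
Assume \eqref{exp} and let $M\ge1$. There is $\delta=\delta(N,m,p,M)>0$ with the following property. Let $\Omega\subset\Omega_\sigma$ be open and connected, and let $u$ be a solution on $(0,T)\times\Omega$ such that
\begin{equation}\label{typeI}
\limsup_{t\to T}\ \sup_{x\in K}\,(|x|^\sigma\tau)^\alpha u(t,x)\le M\quad\text{for every compact } K\subset\Omega.
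\end{equation}
Then either \eqref{dim} holds, or $(|x|^\sigma\tau)^\alpha u(t,x)\to\kappa$ as $t\to T$, locally uniformly in $\Omega$. If $p<p_S$, then every solution satisfies \eqref{typeI} with $M=M(N,m,p)$.
\end{theorem}

\noindent\textbf{C. Rigidity}. In the whole space, the second alternative is realized by a single solution.

\begin{theorem}\label{th.rig}
Let $\sigma=0$, $p>m>1$ and $-\infty\le t_0<T$. Let $u\le M\tau^{-\alpha}$ be a solution on $(t_0,T)\times\R^N$. If $\dim\Sigma>N-\delta(N,m,p,M)$, then $u=\kappa\tau^{-\alpha}$.
\end{theorem}

For $m=1$, Merle and Zaag \cite{MZ} need no assumption on $\Sigma$ to show that subcritical ancient solutions of type~I are homogeneous. For $m>1$ some assumption is needed, because of the non-constant self-similar solutions.

Two limitations should be pointed out. We do not obtain the bound $N-1$ for the non-flat points, and $\delta$ is not explicit. Solutions depending on one variable show that no bound better than $N-1$ is possible. Also, for $p\ge p_S$ our results are conditional on \eqref{typeI}.

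\medskip
\noindent\textbf{D. Method}. After the preliminaries of Section~\ref{sec.pre}, we measure in Section~\ref{sec.dev} the deviation $\psi$ of $u$ from an exact solution which blows up everywhere. When $\psi$ is small, it is almost caloric in the variable $\theta$, and the caloric approximation vanishes on $\Sigma$ at the final time. Hence, at each scale where $\Sigma$ is thicker than a hypersurface, $\psi$ improves by an arbitrarily high power (Section~\ref{sec.imp}). In Section~\ref{sec.uc} we show that if $\psi$ vanishes to infinite order at one point, then $u$ blows up everywhere. A counting argument over dyadic scales concludes the proof in Section~\ref{sec.dim}.

\section{Energy estimates, blow-up rate and non-degeneracy}\label{sec.pre}

We work with the equation
\begin{equation}\label{eqV}
\partial_t u=\Delta u^m+V(x)u^p,
\end{equation}
where $V$ is smooth and positive. The function
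\[ u_{x_0,r}(t,x):=r^q u(r^{1/\beta}t,x_0+rx) \]
solves \eqref{eqV} with weight $V(x_0+rx)$. We use the following classical facts \cite{DB,LSU,SGKM,Va}.
\begin{itemize}
\item[(F1)] Uniformly bounded solutions with uniformly bounded weights have a common interior modulus of continuity.
\item[(F2)] A solution is smooth where it is positive, with the usual interior estimates. If $u(t_1,x)>0$, then $u(t,x)>0$ for $t>t_1$, by local comparison with a small Barenblatt solution.
\item[(F3)] If $V$ is constant, bounded solutions on $[t_1,t_2]\times\R^N$ obey the comparison principle with solutions to $u'=Vu^p$.
\end{itemize}

\begin{lemma}\label{lem.en}
Let $u$ solve \eqref{eqV}, let $\zeta$ be a test function in $(t,x)$, and let $k\ge m$. Then
\begin{equation}\label{cacc}
\iint\zeta^2u^{k-m}|\nabla u^m|^2\le C\iint\big(|\partial_t\zeta^2|u^{k+1}+|\nabla\zeta|^2u^{k+m}+\zeta^2Vu^{k+p}\big).
\end{equation}
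Moreover, $W:=u^{(m+1)/2}$ satisfies $\partial_tW\in L^2_{\rm loc}$. With $c_m=4m/(m+1)^2$ and $e(u)=\frac12|\nabla u^m|^2-\frac{m}{m+p}Vu^{m+p}$, we have
\begin{equation}\label{energy}
\iint\big(c_m\zeta^2|\partial_tW|^2+2\zeta\,\partial_tu^m\,\nabla\zeta\cdot\nabla u^m\big)\le\iint e(u)\,\partial_t\zeta^2.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\zeta^2u^k$ gives \eqref{cacc}. Next, test the Steklov averaged equation $\partial_t[u]_h=\Delta[u^m]_h+V[u^p]_h$ with $\zeta^2\partial_t[u^m]_h$. By the Cauchy-Schwarz inequality and the local boundedness of $u$,
\[ \partial_t[u]_h\,\partial_t[u^m]_h\ge c_m|\partial_t[W]_h|^2,\qquad |\partial_t[u^m]_h|\le C|\partial_t[W]_h|. \]
Young's inequality then bounds $\partial_t[W]_h$ in $L^2_{\rm loc}$, uniformly in $h$. We let $h\to0$ and use $(m+p)u^p\partial_tu^m=m\,\partial_tu^{m+p}$ to get \eqref{energy}.
\end{proof}

By (F1) and \eqref{cacc}, locally bounded sequences of solutions with convergent weights have subsequences converging locally uniformly to solutions.

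\subsection{The blow-up rate}
For $m>1$, bounds of the following type are proved in \cite{AT,AS} in smaller ranges of $p$, and in \cite{So} for radial solutions. The full range for $m=1$ is due to Quittner \cite{Qu}. The bound is only a tool here. We prove it by the level set method used by Guo, Ouyang and Xie \cite{GOX} for a nonlocal semilinear equation, together with the doubling argument of \cite{PQS}.

\begin{proposition}\label{prop.univ}
Let $m<p<p_S$. There is $M_0=M_0(N,m,p)$ such that $u(0,0)\le M_0$ for every solution to \eqref{eqV} on $(-1,1)\times B(0,1)$ with $1/2\le V\le2$ and $|\nabla V|\le1$.
\end{proposition}

\begin{proof}
Let $D_R(z)$ denote the balls of the metric $\max\{|x-x'|,|t-t'|^\beta\}$, and let $D_R=D_R(0)$. Suppose that $u$ is continuous on $D_{3K\rho}(z)$ and $u(z)=\rho^{-q}$. Then there are $z'$ and $\rho'\le\rho$ with
\begin{equation}\label{doub}
u(z')=(\rho')^{-q},\qquad u\le2^qu(z')\ \text{ in }\ D_{K\rho'}(z')\subset D_{2K\rho}(z).
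\end{equation}
Indeed, as long as the inequality fails, we move to a point where it fails. This at least halves $\rho'$, so the process stops.

If the proposition is false, we apply \eqref{doub} with $z=0$ and $K=1/(3\rho)\to\infty$, and rescale at $z'$ by $\rho'$. The limit is a non-zero bounded solution on $\R\times\R^N$ with constant weight, which we may take equal to $1$. It remains to show that every such entire solution vanishes.

Set $\mathcal D_u(A)=\iint_A|\partial_tW|^2$ and $\nu=q(m+p)-N$. Then $\nu>0$ because $p<p_S$, and $\mathcal D_{u_{0,R}}(D_1)=R^\nu\mathcal D_u(D_R)$.

\smallskip\noindent\textbf{Step 1.} There are $K,c>0$ such that, for all bounded entire solutions,
\begin{equation}\label{lowdis}
u(z)\ge\rho^{-q}\quad\Longrightarrow\quad\mathcal D_u(D_{K\rho}(z))\ge c\rho^{-\nu}.
\end{equation}
Otherwise, after scaling, there are $u_n$ with $u_n(0)\ge1$ and $\mathcal D_{u_n}(D_{2n})\le1/n$. We apply \eqref{doub} with $K=n$ and rescale. Since $\rho'\le1$ and $\nu>0$, the limit is non-zero and independent of time. Then $v=u^m$ solves $-\Delta v=v^{p/m}$ in $\R^N$, which contradicts \cite{GS}.

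\smallskip\noindent\textbf{Step 2.} Let $\Lambda=\rho^{-q}\ge K^q$. We integrate \eqref{lowdis} over $z\in D_2\cap\{u\ge\Lambda\}$. By Fubini's theorem and $N+1/\beta+\nu=q(m+2p-1)$,
\[ |D_2\cap\{u\ge\Lambda\}|\le C\Lambda^{-(m+2p-1)}\mathcal D_u(D_3). \]
We next use \eqref{energy}, Young's inequality, and \eqref{cacc} with $k=m$ and $k=2m-1$. Together with the previous bound, they give
\[ \mathcal D_u(D_1)\le C\iint_{D_2}\big(1+u^{2m+p-1}\big)\le C(\Lambda)+C\Lambda^{m-p}\mathcal D_u(D_3). \]
Apply this to $u_{0,R}$ and set $f(R)=R^\nu\mathcal D_u(D_R)$. The first inequality shows that $f$ grows at most polynomially. The second gives $f(R)\le C(\varepsilon)+\varepsilon f(3R)$ for every $\varepsilon>0$. Iterating with $\varepsilon$ small, we find that $f$ is bounded. Hence $\mathcal D_u\equiv0$, and $u\equiv0$ by \eqref{lowdis}.
\end{proof}

\subsection{Non-degeneracy}
From now on $T=0$, unless we return to \eqref{eq1}. The next lemma is the analogue of the non-degeneracy theorem of \cite{GK89}.

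\begin{lemma}\label{lem.nd}
There is $R=R(N,m,p,M)$ with the following property. Let $u\le M\tau^{-\alpha}$ solve \eqref{eqV} near $[-1,0)\times\overline B(0,R)$, with $V\le2$. If $u(-1,\cdot)<R^{-q}$ on $\overline B(0,R)$, then $u$ is bounded on $[-1,0)\times B(0,R/2)$.
\end{lemma}

\begin{proof}
Let $\chi=R-|x|^2/R-\Lambda(1-\tau^\beta)$. We claim that $u^{1/q}\chi<1$. This holds at $t=-1$ and for $|x|=R$. At a first point of equality, $u>0$ and $\bar u=\chi^{-q}$ touches $u$ from above. Since $qm+2=qp$ and $\chi^{-q}=u\le M\tau^{-\alpha}$ at this point,
\[ q\beta\Lambda\tau^{\beta-1}\chi^{-q-1}=\partial_t\bar u\le\Delta\bar u^m+2\bar u^p\le C\chi^{-qp}\le C\tau^{\beta-1}\chi^{-q-1}. \]
This is impossible for $\Lambda=\Lambda(N,m,p,M)$ large. With $R=4\Lambda$, we have $\chi\ge R/2$ on $B(0,R/2)$.
\end{proof}

\begin{corollary}\label{cor.closed}
Let $u_n\le M\tau^{-\alpha}$ be solutions with weights $V_n\le2$, converging locally uniformly to $u$ on $(t_0,0)\times\Omega$. If $x_n\in\Sigma(u_n)$ and $x_n\to x\in\Omega$, then $x\in\Sigma(u)$.
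\end{corollary}

\begin{proof}
Otherwise $u_{x,r}(-1,\cdot)<R^{-q}$ on $\overline B(0,R)$ for some small $r$. The same is true of $(u_n)_{x,r}$ for large $n$, and Lemma~\ref{lem.nd} gives $x_n\notin\Sigma(u_n)$.
\end{proof}

\section{Deviation from flat blow-up}\label{sec.dev}

\subsection{A reference solution}
Let $\mu=2+\sigma\alpha(m-1)$, which is positive by \eqref{exp}.

\begin{lemma}\label{lem.ref}
There are $\xi_0>0$ and a smooth function $\phi$ on $(0,\xi_0]$, with $\phi(0^+)=1$ and $\phi'$ bounded, such that $\kappa(|x|^\sigma\tau)^{-\alpha}\phi(\theta|x|^{-\mu})$ solves \eqref{eq1} where $\theta|x|^{-\mu}<\xi_0$. For $\sigma=0$ we take $\phi\equiv1$.
\end{lemma}

\begin{proof}
Let $F=\phi^m$, $\Theta=\xi\,d/d\xi$, $b=\sigma\alpha m$ and
\begin{equation}\label{g}
g(F)=\frac{m\alpha}{2\beta}F\big(F^{(p-1)/m}-1\big),\qquad g(1)=0,\qquad g'(1)=\frac1{2\beta}.
\end{equation}
The equation to be solved is
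\[ \kappa^{m-1}\xi\,(\mu\Theta+b)(\mu\Theta+b+2-N)F+\frac{2\beta}mF^{1/m-1}\big(\Theta F+g(F)\big)=0. \]
With $Y=\Theta F+g(F)$, it becomes
\[ \Theta F=Y-g(F),\qquad \Theta Y=-c\,\xi^{-1}F^{1/m-1}Y+\mathcal R(F,Y), \]
where $c>0$ and $\mathcal R$ is smooth on $(0,\infty)\times\R$. Take $A$ large and $\xi_0=1/(2A)$. Since $g(F)$ has the sign of $F-1$, the region $\{|F-1|\le A\xi,\ |Y|\le A\xi\}$ is invariant for increasing $\xi\le\xi_0$. The solutions starting from $(1,0)$ at $\xi=1/n$ converge, along a subsequence, to a solution on $(0,\xi_0]$ lying in this region. For this solution $|\Theta F|\le C\xi$.
\end{proof}

\subsection{Normalized solutions}
We fix $M\ge1$. Constants may now depend on $N$, $m$, $p$ and $M$. Functions are written in the variables $(\theta,x)$, so that $\theta$ \emph{decreases} to $0$ as time goes on. We set $Q_r(x_0)=(0,r^2)\times B(x_0,r)$.

\begin{definition}
A solution $u$ to \eqref{eqV} on $(0,\theta_0)\times\Omega$ is normalized if $u\le M\tau^{-\alpha}$ and it is given together with a solution $U=\kappa(V\tau)^{-\alpha}\Phi(\theta,x)$ to the same equation, where
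\[ \tfrac12\le V,\Phi\le2,\qquad |D^jV|\le1\ \ (j=1,2,3),\qquad \Phi(0,\cdot)=1,\qquad |\partial_\theta\Phi|+|\nabla\Phi|\le1. \]
When $V$ is constant, we take $\Phi\equiv1$.
\end{definition}

If $u$ solves \eqref{eq1} and $x_0\in\Omega_\sigma$, then
\begin{equation}\label{norm}
\tilde u(t,x)=|x_0|^{\sigma\alpha}r^q\,u\big(T+r^{1/\beta}t,\ x_0+r|x_0|^{-\sigma\alpha(m-1)/2}x\big)
\end{equation}
solves \eqref{eqV}. Its weight is $1$ if $\sigma=0$, and otherwise
\[ \tilde V(x)=\Big|\frac{x_0}{|x_0|}+\varepsilon x\Big|^\sigma,\qquad \varepsilon=r|x_0|^{-\mu/2}. \]
In the latter case, Lemma~\ref{lem.ref} provides $\Phi=\phi\big(\varepsilon^2\theta\,|x_0/|x_0|+\varepsilon x|^{-\mu}\big)$. Thus, under \eqref{typeI}, $\tilde u$ is normalized on $Q_1(0)$ for small $r$, with $2M$ in place of $M$.

Normalization is preserved by $u\mapsto u_{x_0,r}$ for $r\le1$. Consider normalized solutions $u_n$, points $x_n$ and radii $r_n\to0$ such that the domains of $(u_n)_{x_n,r_n}$ exhaust $(0,\infty)\times\R^N$. A subsequence converges locally uniformly to a normalized solution on $(0,\infty)\times\R^N$ with constant weight. We call it a \emph{rescaled limit}.

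For a normalized solution we define
\[ \varphi=\Big(\frac uU\Big)^m-1,\qquad \psi=\tau\varphi,\qquad H(x_0,r)=r^{-1/\beta}\sup_{Q_r(x_0)}|\psi|. \]
Then $-1\le\varphi\le C$ and $|\psi|\le C\tau$. The quantities $\varphi$ and $H$ are invariant under rescaling. Because $|\psi|\le C\tau$, the quantity $H$ passes to rescaled limits, and
\[ x_0\in\Sigma_{\rm flat}\quad\Longleftrightarrow\quad\lim_{r\to0}H(x_0,r)=0. \]
We say that $x_0$ is \emph{of infinite order} if $H(x_0,r)=O(r^K)$ for every $K$. Clearly,
\begin{equation}\label{mono}
H(x_0,\rho)\le(r/\rho)^{1/\beta}H(x_0,r),\qquad \rho\le r.
\end{equation}

We next derive the equation for $\psi$. Where $u>0$, the function $Z=1+\varphi$ satisfies
\[ \partial_tZ=mu^{m-1}(\Delta Z+\mathbf b\cdot\nabla Z)+m\frac{\partial_tU}U\big(Z^{2-\frac1m}-Z\big)+mVU^{p-1}\big(Z^{1+\frac{p-1}m}-Z^{2-\frac1m}\big), \]
where $\mathbf b=2m\nabla\log U$ is bounded. Both $\tau\partial_tU/U$ and $\tau VU^{p-1}$ are equal to $\alpha+O(\theta)$, and $\partial_t=-(2\beta\theta/\tau)\partial_\theta$. Hence, with $g$ as in \eqref{g},
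\[ -\partial_\theta\varphi=A(\Delta\varphi+\mathbf b\cdot\nabla\varphi)+\frac{g(1+\varphi)}\theta+O(|\varphi|), \]
where
\[ A=(1+\varphi)^{1-1/m}a,\qquad a=\frac m{2\beta}\big(\kappa V^{-\alpha}\Phi\big)^{m-1}. \]
The coefficient $a$ is Lipschitz in $(\theta,x)$ and lies between two positive constants, and $0\le A\le C$. The factor $\tau$ in $\psi$ cancels the linear part of $g$, so that
\begin{equation}\label{psi}
\big|\partial_\theta\psi+A(\Delta\psi+\mathbf b\cdot\nabla\psi)\big|\le C_1\Big(1+\frac{|\varphi|}\theta\Big)|\psi|\qquad\text{where } u>0.
\end{equation}
Since $|A-a|\,|\Delta\psi|\le C|\psi|\,|\Delta\varphi|$ when $|\varphi|\le1/2$, we also have
\begin{equation}\label{lin}
|\partial_\theta\psi+a\Delta\psi|\le C\Big(1+\frac{|\varphi|}\theta+|\Delta\varphi|\Big)\big(|\psi|+|\nabla\psi|\big)\qquad\text{where } |\varphi|\le\tfrac12.
\end{equation}
Finally, suppose that $\theta\le1$ and $|\varphi|\le\eta\le1/2$ on $[\theta,2\theta]\times B(x,\sqrt\theta)$. Then
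\begin{equation}\label{sch}
\sqrt\theta\,|\nabla\varphi|+\theta\big(|D^2\varphi|+|\partial_\theta\varphi|\big)\le C\eta\qquad\text{at }(\theta,x).
\end{equation}
Indeed, after rescaling by $\sqrt\theta$, both $u$ and $U$ lie between positive constants. By (F2), $u^m-U^m$ solves a linear uniformly parabolic equation with H\"older continuous coefficients, and Schauder's estimates apply.

\subsection{A barrier}
The next lemma shows that smallness of $\psi$ persists up to the blow-up time, even when $\varphi$ does not remain small.

\begin{lemma}\label{lem.fr}
Let $u$ be normalized and $\theta_1\le1$. Assume that $|\psi|\le h$ on $(0,\theta_1]\times\overline B(x_0,\rho)$ and $|\psi(\theta_1,\cdot)|\le k$ on $\overline B(x_0,\rho)$. Then
\[ |\psi(\theta,x_0)|\le C\big(k+he^{-\rho/\sqrt{\theta_1}}\big),\qquad 0<\theta\le\theta_1. \]
\end{lemma}

\begin{proof}
We may assume $h>0$. Let $\ell=2\beta C_1$ and
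\[ w=e^{\Lambda(\theta_1-\theta)/\theta_1}\Big[k+h\exp\Big(\frac{\sqrt{\theta_1+|x-x_0|^2}-\rho}{\sqrt{\theta_1}}\Big)\Big]. \]
Then $|\nabla w|\le w/\sqrt{\theta_1}$ and $|\Delta w|\le Cw/\theta_1$. As $\varphi$ is bounded, it is enough to show that $|\psi|/(1+\ell|\varphi|)<w$ for a suitable constant $\Lambda$. This inequality holds on the parabolic boundary. Consider a point of equality with the largest possible $\theta$.

At this point $u>0$. Indeed, $w/\tau$ decreases as $\theta$ increases. So if $\varphi=-1$ at this point, then $|\varphi|<1$ at the same $x$ at earlier times, which contradicts (F2).

At this point we also have $\ell w<\tau$, and $\bar\psi=w/(1-\ell w/\tau)$ touches $|\psi|$ from above. The ratio $\omega=\bar\psi/w=1+\ell|\varphi|$ lies in $[1,C]$, and
\begin{gather*}
-\partial_\theta\bar\psi=\frac{\Lambda\omega^2w}{\theta_1}+\frac{C_1\bar\psi^2}{\tau\theta},\qquad \nabla\bar\psi=\omega^2\nabla w,\\
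\Delta\bar\psi=\omega^2\Delta w+2\omega^3\frac{\ell|\nabla w|^2}\tau\le\frac{Cw}{\theta_1}.
\end{gather*}
On the other hand, \eqref{psi} gives $-\partial_\theta\bar\psi\le Cw/\theta_1+C_1\bar\psi^2/(\tau\theta)$, with $C$ independent of $\Lambda$. This is a contradiction for $\Lambda>C$.
\end{proof}

\section{Improvement of flatness}\label{sec.imp}

Let $d\in(N-1,N]$. We say that $\Sigma$ is \emph{$d$-thick at $(x_0,r)$} if every countable cover of $\Sigma\cap B(x_0,r/2)$ by balls of radii $\rho_i$ satisfies
\[ \sum_i\rho_i^d\ge(32\sqrt N)^{-N}r^d. \]
This property is preserved when $d$ decreases. It holds with $d=N$ if $\Sigma\cap B(x_0,r/2)$ contains a ball of radius $r/4$.

\begin{lemma}\label{lem.imp}
For $d\in(N-1,N]$ and $K\ge1$, there are an integer $L\ge2$ and $\varepsilon\in(0,1/2]$ with the following property. If $u$ is normalized on $Q_{2r}(x_0)$, $r\le\varepsilon$, $H(x_0,r)\le\varepsilon$, and $\Sigma$ is $d$-thick at $(x_0,r)$, then
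\[ H(x_0,2^{-L}r)\le2^{-KL}H(x_0,r). \]
\end{lemma}

\begin{proof}
The integer $L$ is fixed in Step~3, independently of what follows. Suppose that no $\varepsilon$ works. We take counterexamples with radii $r_n\to0$ and rescale them to $x_0=0$, $r=1$. We obtain solutions $u_n$ with $0<h_n:=\sup_{Q_1(0)}|\psi_n|\to0$. Along a subsequence, $a_n$ converges uniformly to a constant $a_0$. The compact sets $\Sigma(u_n)\cap\overline B(0,1/2)$ converge in the Hausdorff distance to a set $E$. A finite cover of $E$ by open balls also covers these sets for large $n$, so thickness gives $\mathcal H^d(E)>0$.

\smallskip\noindent\textbf{Step 1. Linearization.} Let $f_n=\psi_n/h_n$, so that $|f_n|\le1$. In $Q_1(0)\cap\{\tau\ge2h_n\}$ we have $|\varphi_n|\le h_n/\tau\le1/2$, and the rescaled form of \eqref{psi} gives
\begin{equation}\label{fn}
\big|\partial_\theta f_n+A_n(\Delta f_n+\mathbf b_n\cdot\nabla f_n)\big|\le C\Big(r_n^2+\frac{h_n}{\tau\theta}\Big),\qquad |\mathbf b_n|\le Cr_n.
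\end{equation}
By interior estimates, a subsequence converges locally uniformly in $Q_1(0)$ to a solution $f$ to $\partial_\theta f+a_0\Delta f=0$ with $|f|\le1$. This caloric function is smooth up to $\theta=0$, and $f(0,\cdot)$ is real analytic in $B(0,1)$.

\smallskip\noindent\textbf{Step 2. $f(0,\cdot)$ vanishes on $E$.} Suppose that $\pm f(0,y)=4c>0$ at some $y\in E$. Choose $\rho\le1/4$ such that $\pm f>3c$ on $[0,\rho^2]\times\overline B(y,\rho)$, and let $\theta_1\le\rho^2$. For large $n$, \eqref{fn} and the maximum principle give
\[ \pm f_n\ge3c-\frac{2|x-y|^2}{\rho^2}-\frac{C(\theta_1-\theta)}{\rho^2}-\frac{Ch_n}\tau \]
for $x\in B(y,\rho)$, $\theta\le\theta_1$ and $\tau\ge2h_n$. Here $C$ does not depend on $\theta_1$ or $n$. We fix $\theta_1$ and $\rho'$ small and $\Gamma\ge2$ large. Then $\pm f_n\ge c$, that is,
\[ \pm\varphi_n\ge c/\Gamma\qquad\text{on } B(y,\rho')\ \text{ when }\ \tau=\Gamma h_n. \]
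Take $y_n\in\Sigma(u_n)$ with $y_n\to y$, and form a rescaled limit at $y_n$ with radii $(\Gamma h_n)^\beta$. It satisfies $\pm\varphi\ge c/\Gamma$ on all of $\R^N$ at $\tau=1$, and it blows up at the origin by Corollary~\ref{cor.closed}. By (F3), the sign $+$ forces blow-up before time $0$, while the sign $-$ keeps the limit bounded up to time $0$. Both are impossible.

\smallskip\noindent\textbf{Step 3. Conclusion.} The zero set of a non-trivial real analytic function has dimension at most $N-1$. Hence $f(0,\cdot)\equiv0$, and by the equation all derivatives of $f$ vanish at $\theta=0$. Thus $|f|\le C_j\theta^j$ on $(0,1/2]\times B(0,3/4)$ for every $j$, with $C_j$ independent of the sequence. Fix $j$ with $2j>K+1/\beta$, and then $\rho=2^{-L}\le1/4$ with $2C_j\rho^{2j}\le\rho^{K+1/\beta}$.

For $\theta\le\theta_1\le\rho^2$ and $|x|\le1/4$, Lemma~\ref{lem.fr} gives
\[ |f_n|\le C\big(C_j\theta_1^j+o(1)+e^{-1/(4\sqrt{\theta_1})}\big). \]
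We fix $\theta_1$ small and use uniform convergence for $\theta\ge\theta_1$. We obtain $|f_n|\le\rho^{K+1/\beta}$ on $Q_\rho(0)$ for large $n$. So $u_n$ is not a counterexample.
\end{proof}

Let $\varepsilon_0$ be the value of $\varepsilon$ for $d=N$ and $K=2$. Iterating Lemma~\ref{lem.imp} and using \eqref{mono}, we see that if $u$ is normalized on $Q_{2r}(x_0)$, then
\begin{equation}\label{iter}
B(x_0,r)\subset\Sigma,\ \ \max\{r,H(x_0,r)\}\le\varepsilon_0\quad\Longrightarrow\quad H(x_0,\rho)\le C(\rho/r)^2\ \text{ for }\rho\le r.
\end{equation}
Thickness is in fact needed only at a positive proportion of the scales. From now on, $r_k=4\sqrt N\,2^{-k}$.

\begin{lemma}\label{lem.dens}
For $d\in(N-1,N]$ and $\vartheta\in(0,1)$, there is $\varepsilon_*(d,\vartheta)>0$ with the following property. Let $u$ be normalized and let $\mathcal K\subset\mathbb N$ have lower density greater than $\vartheta$. Assume that, for all large $k\in\mathcal K$, $\Sigma$ is $d$-thick at $(x_0,r_k)$ and $H(x_0,r_k)\le\varepsilon_*$. Then $x_0$ is of infinite order.
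\end{lemma}

\begin{proof}
Write $H_k=H(x_0,r_k)$. The sequence $\#(\mathcal K\cap[0,n))-\vartheta n$ tends to infinity. So there are arbitrarily large $k_0$ such that
\[ \#(\mathcal K\cap[k_0,n))\ge\vartheta(n-k_0)\qquad\text{for all } n\ge k_0, \]
and any such $k_0$ belongs to $\mathcal K$.

Let $K\ge2/(\beta\vartheta)$, let $L$ and $\varepsilon$ be given by Lemma~\ref{lem.imp}, and suppose that $H_{k_0}\le\varepsilon$ for some large $k_0$ as above. Starting from $k_0$, we move from $k$ to $k+L$ if $k\in\mathcal K$, and to $k+1$ otherwise. On reaching $n$ we have made at most $(1-\vartheta)(n-k_0)$ unit steps. By induction, Lemma~\ref{lem.imp} and \eqref{mono} give
\[ H_n\le2^{-(K\vartheta-1/\beta)(n-k_0)}H_{k_0}\le\varepsilon \]
at every visited index. Hence $H(x_0,r)=O(r^{K\vartheta-1/\beta})$.

Let $\varepsilon_*$ be the value of $\varepsilon$ for $K=2/(\beta\vartheta)$. Then $H(x_0,r)\to0$, and so the argument applies with every larger $K$.
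\end{proof}

\section{Unique continuation}\label{sec.uc}

Let $\mathcal G$ be the set of points having a neighborhood on which $\varphi\to0$ uniformly as $\theta\to0$. It is an open subset of $\Sigma$. We use two known results on the inequality
\begin{equation}\label{ineq}
|\partial_\theta\psi+a\Delta\psi|\le C\big(|\psi|+|\nabla\psi|\big),
\end{equation}
where $a$ is Lipschitz and lies between two positive constants.
\begin{itemize}
\item[(U1)] (Escauriaza, Fern\'andez and Vessella \cite[Theorem~2]{EFV}, rescaled.) Let $0<2\rho\le R\le1$. If $\psi$ is smooth and satisfies $|\psi|\le1$ and \eqref{ineq} on $[\theta,\theta+16R^2]\times B(z,4R)$, then
\[ R^{-N}\int_{B(z,R)}\psi^2(\theta,x)\,dx\le C\Big(R^{-N}\int_{B(z,\rho)}\psi^2(\theta,x)\,dx\Big)^{1/(1+C\log(R/\rho))}. \]
The constant depends only on $N$, the bounds on $a$ and the constant in \eqref{ineq}.
\item[(U2)] (Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}.) Let $a$ be constant and let $\Pi$ be a half-space. If $\psi$, $\partial_\theta\psi$, $\nabla\psi$ and $D^2\psi$ are bounded on $(0,\theta')\times\Pi$, \eqref{ineq} holds there, and $\psi(0,\cdot)=0$, then $\psi\equiv0$ on this set.
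\end{itemize}
Neither applies directly up to $\theta=0$, because \eqref{lin} yields \eqref{ineq} only in regions where $\varphi=O(\theta)$. Such regions have to be constructed.

\subsection{Points of infinite order}

\begin{proposition}\label{prop.inf}
For a normalized solution, every point of infinite order belongs to $\mathcal G$.
\end{proposition}

\begin{proof}
We take the point to be the origin. In this proof, smallness thresholds may depend on $u$.

\smallskip\noindent\textbf{Step 1. A Carleman inequality.} This step is classical, see \cite{Es}. Let $a_0=a(0,0)$ and
\[ \|v\|^2=\iint v^2\,\theta^{-N/2-1}e^{-|x|^2/(4a_0\theta)}\,dx\,d\theta. \]
Let $v$ be smooth for $\theta>0$, with bounded support. Assume that $v$, $\partial_\theta v$, $\nabla v$ and $D^2v$ are $O(\theta^K)$ for every $K$. For $\lambda\ge1$ in $\frac14+\frac12\mathbb N$,
\begin{equation}\label{carl}
\|\theta^{-\lambda}v\|+\|\theta^{1/2-\lambda}\nabla v\|+\|\theta^{1-\lambda}D^2v\|\le C\lambda\,\|\theta^{1-\lambda}(\partial_\theta+a_0\Delta)v\|.
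\end{equation}
Indeed, in the variables $s=-\log\theta$ and $y=x/\sqrt{a_0\theta}$, the function $f=\theta^{-\lambda}v$ satisfies
\[ \theta^{1-\lambda}(\partial_\theta+a_0\Delta)v=-(\partial_s-\lambda-\mathcal L)f,\qquad \mathcal L=\Delta-\tfrac12y\cdot\nabla. \]
In $L^2(e^{-|y|^2/4}dy)$, the operator $-\mathcal L$ has eigenvalues $j/2$, $j\ge0$, and the norms of $\nabla f$ and $D^2f$ are controlled by those of $f$ and $\mathcal Lf$. Since $1+j/2\le C\lambda\,|i\omega-\lambda+j/2|$ for $\omega\in\R$, the Fourier transform in $s$ gives \eqref{carl}.

\smallskip\noindent\textbf{Step 2. Exponential smallness.} We show that, for small $\theta$,
\begin{equation}\label{expo}
|\psi(\theta,x)|\le\exp\big(-c\theta^{-1/6}\big)\qquad\text{if } |x|\le\sqrt\theta.
\end{equation}
If $|x|\le2\theta^{2/5}$, then $[\theta,2\theta]\times B(x,\sqrt\theta)\subset Q_{4\theta^{2/5}}(0)$. By \eqref{sch}, $\varphi$, $\partial_\theta\varphi$, $\nabla\varphi$ and $D^2\varphi$ are then $O(\theta^K)$ for every $K$. In this region \eqref{ineq} holds, and $|a-a_0|\le C\theta^{2/5}$.

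Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\theta_1$, the function $v=\chi(|x|\theta^{-2/5})\chi(\theta/\theta_1)\psi$ satisfies
\[ |(\partial_\theta+a_0\Delta)v|\le C\big(\theta^{2/5}|D^2v|+|\nabla v|+|v|\big)+\mathbf 1_S, \]
where $S=\{\theta_1\le\theta\le2\theta_1\}\cup\{\theta\le\theta_1,\ |x|\ge\theta^{2/5}\}$. Choose an admissible $\lambda\in[\theta_1^{-1/6},\theta_1^{-1/6}+1]$. Since $\lambda\theta_1^{2/5}$ is small, the terms containing $v$ are absorbed in \eqref{carl}. Moreover, $\theta^{-2\lambda}e^{-c\theta^{-1/5}}$ is increasing on $(0,\theta_1]$, so
\[ \|\theta^{1-\lambda}\mathbf 1_S\|^2\le C\int_{\theta_1}^{2\theta_1}\theta^{1-2\lambda}d\theta+C\int_0^{\theta_1}\theta^{1-2\lambda}e^{-c\theta^{-1/5}}d\theta\le C\theta_1^{2-2\lambda}. \]
Therefore $\|\theta^{-\lambda}v\|\le C\theta_1^{-\lambda}$. On $[\theta_1/4,\theta_1/2]\times B(0,\sqrt{\theta_1})$ we have $v=\psi$, and we deduce that $\iint\psi^2\le C4^{-\lambda}$ over this set. As $\psi$ is $1$-Lipschitz there, its supremum is at most $C\theta_1^{-C}4^{-\lambda/(N+3)}$. Taking $\theta_1=2\theta$ gives \eqref{expo}.

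\smallskip\noindent\textbf{Step 3. Propagation.} Let $\rho_0$ be small, and define
\[ \theta_0=\rho_0^4,\quad \theta_{k+1}=\theta_k^2,\quad \Lambda_k=\log\frac1{\theta_k},\quad R_k=\frac{\rho_0}{\sqrt{\Lambda_k}},\quad \rho_{k+1}=\rho_k-10R_k. \]
Since $\Lambda_k=2^k\Lambda_0$, we have $\rho_k\ge\rho_0/2$ and $R_k\ge2\theta_k^{3/8}$ for all $k$. We prove by induction that
\begin{equation}\label{ind}
|\varphi|\le\theta\qquad\text{on }\ [\theta_k,\rho_0^2)\times B(0,\rho_k).
\end{equation}
For $k=0$ this follows from $H(0,\rho_0)=O(\rho_0^K)$ with $K$ large.

Assume \eqref{ind}, write $R=R_k$, and let $|z|\le\rho_k-9R$. By \eqref{lin} and \eqref{sch}, we have \eqref{ineq} and $|\psi|+|\nabla\psi|\le1$ on $[\theta_k,\theta_k+16R^2]\times B(z,4R)$, with a constant independent of $k$. Set
\[ I(z)=R^{-N}\int_{B(z,R)}\psi^2(\theta_k,x)\,dx. \]
By \eqref{expo} and (U1) with $\rho=\sqrt{\theta_k}$,
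\[ I(0)\le C\exp\big(-c\Lambda_k^{-1}e^{\Lambda_k/6}\big). \]
By (U1) with $\rho=R/2$, there is a fixed $\eta\in(0,1)$ such that $I(z')\le CI(z)^\eta$ whenever $|z-z'|\le R/2$. Any $z$ is reached from the origin in at most $2\sqrt{\Lambda_k}+1$ such steps. Hence
\[ I(z)\le C\exp\big(-c\Lambda_k^{-1}e^{\Lambda_k/6-C\sqrt{\Lambda_k}}\big). \]
The gradient bound gives $|\psi(\theta_k,z)|\le CI(z)^{1/(N+2)}\le\exp(-\theta_k^{-1/8})$ if $\rho_0$ is small. We now apply Lemma~\ref{lem.fr} on balls of radius $R\ge\theta_k^{3/8}$ and obtain
\[ |\psi|\le C\exp\big(-\theta_k^{-1/8}\big)\qquad\text{on }\ (0,\theta_k]\times B(0,\rho_{k+1}). \]
For $\theta\ge\theta_k^2$, the right-hand side is smaller than $\tau\theta$. This proves \eqref{ind} for $k+1$. Letting $k\to\infty$, we find $|\varphi|\le\theta$ on $(0,\rho_0^2)\times B(0,\rho_0/2)$.
\end{proof}

\subsection{The set $\mathcal G$ is closed}

\begin{lemma}\label{lem.half}
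Let $u$ be normalized on $(0,\theta_0)\times\R^N$, with constant weight. If $|\varphi|\le\varepsilon_0$ on $(0,\theta_0)\times\Pi$ for a half-space $\Pi$, then $\varphi\equiv0$ on $(0,\theta_0)\times\R^N$.
\end{lemma}

\begin{proof}
We may assume $\theta_0<\infty$. Constants may depend on $\theta_0$. We have $\Pi\subset\Sigma$, so \eqref{iter} applies with a fixed $r$ at all points of a smaller half-space. There it gives $|\varphi|\le C\theta$. Let $\theta'<\theta_0$. We use \eqref{sch} for small $\theta$ and (F2) for the remaining $\theta\le\theta'$. Together with \eqref{lin}, they show that the assumptions of (U2) hold in a still smaller half-space $\Pi'$. Hence $\psi=0$ on $(0,\theta')\times\Pi'$.

Fix $\theta<\theta'$, and let $O\supset\Pi'$ be the interior of the zero set of $\psi(\theta,\cdot)$. If $y\in\partial O$, then $\varphi(\theta,y)=0$. So $u$ is positive and smooth near $(\theta,y)$, and \eqref{ineq} holds there. Applying (U1) with small $R$ at a point of $O\cap B(y,R/2)$, we get $y\in O$. Thus $O=\R^N$.
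\end{proof}

\begin{lemma}\label{lem.ball}
Let $u$ be normalized and let $D\subset\mathcal G$ be an open ball with $\overline D\subset\Omega$, or $D=\Omega=\mathcal G=\R^N$. Then $|\varphi|\le\varepsilon_0$ on $(0,\theta_1]\times D$ for some $\theta_1>0$.
\end{lemma}

\begin{proof}
Let $z$ be the center of $D$, or the origin if $D=\R^N$. Suppose that the claim fails. Among the points of $(0,1/n]\times D$ where $|\varphi|\ge\varepsilon_0$, choose $(\theta_n,x_n)$ with $|x_n-z|$ minimal. Since $\varphi\to0$ uniformly on compact subsets of $D$, the minimum is attained and $|x_n-z|$ stays away from zero. A rescaled limit at $x_n$ with radii $\sqrt{\theta_n}$ satisfies $|\varphi|\le\varepsilon_0$ on $(0,1]\times\Pi$ for a half-space $\Pi$, and $|\varphi(1,0)|\ge\varepsilon_0$. This contradicts Lemma~\ref{lem.half} and the continuity of $\varphi$.
\end{proof}

\begin{proposition}\label{prop.closed}
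For a normalized solution, $\mathcal G$ is closed in $\Omega$.
\end{proposition}

\begin{proof}
Otherwise there are an open ball $D\subset\mathcal G$ with $\overline D\subset\Omega$ and a point $x_1\in\partial D\setminus\mathcal G$. By Lemmas~\ref{lem.ball} and~\ref{lem.half}, every rescaled limit at $x_1$ has $\varphi\equiv0$. So $H(x_1,r)\to0$. Since $D\subset\Sigma$, the set $\Sigma$ is $N$-thick at $(x_1,r)$ for all small $r$. Lemma~\ref{lem.dens} and Proposition~\ref{prop.inf} then give $x_1\in\mathcal G$, a contradiction.
\end{proof}

\subsection{Rigidity}
So far, we have assumed flatness somewhere. We now produce it from the energy. The Gaussian weight of \cite{GK85} is not available, but a cut-off which is \emph{fixed} in the original variable $x$ is enough, precisely because $p>m$.

\begin{proposition}\label{prop.rig}
Let $u$ be normalized on $(0,\theta_0)\times\R^N$, $\theta_0\le\infty$, with constant weight. If $\Sigma$ has an interior point, then $u=U$.
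\end{proposition}

\begin{proof}
Let $B(z,2\rho)\subset\Sigma$, and let $\zeta=\zeta(x)$ be a test function equal to $1$ on this ball. With $\gamma=\alpha(m+p)=\alpha(m+1)+1$, we set
\begin{gather*}
\mathcal E=\int\zeta^2\Big(\tau^\gamma e(u)+\frac{m\alpha}{m+1}\tau^{\gamma-1}u^{m+1}\Big)dx,\qquad J=\int\zeta^2|\nabla u^m|^2dx,\\
Y=\frac2{m+1}\partial_tW-\frac\alpha\tau W.
\end{gather*}
Testing the equation with $\zeta^2u^m$ gives
\[ \int\zeta^2Vu^{m+p}=\frac1{m+1}\frac d{dt}\int\zeta^2u^{m+1}+J+2\int\zeta u^m\nabla\zeta\cdot\nabla u^m. \]
We combine this identity with \eqref{energy} and $\gamma/2-\alpha m=\beta$. In the sense of distributions in $t$,
\begin{align*}
\frac{d\mathcal E}{dt}&\le-\beta\tau^{\gamma-1}J-m\tau^\gamma\int\Big(\zeta^2Y^2+2\zeta Yu^{(m-1)/2}\nabla\zeta\cdot\nabla u^m\Big)\\
&\le-\beta\tau^{\gamma-1}J+C\theta\,\tau^{\gamma-1}\int|\nabla\zeta|^2|\nabla u^m|^2,
\end{align*}
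where we used $\tau u^{m-1}\le C\theta$. By \eqref{cacc} with $k=m$, the integral of $\tau^{\gamma-1}\int|\nabla\zeta|^2|\nabla u^m|^2$ over a small dyadic interval of $\tau$ is bounded by a fixed constant. Thanks to the factor $\theta$, the last term is integrable up to $\tau=0$. As $\mathcal E$ is bounded from below, $\tau^{\gamma-1}J$ is integrable near $\tau=0$.

For fixed $\Gamma>1$, Fubini's theorem now gives, as $r\to0$,
\[ \int_{B(z,\rho)}\int_{1/\Gamma}^\Gamma\int_{B(0,\Gamma)}|\nabla(u_{x_0,r})^m|^2\,dx\,d\tau\,dx_0\le C(\Gamma)\int_0^{\Gamma r^{1/\beta}}\tau^{\gamma-1}J\,d\tau\longrightarrow0. \]
So there are points $x_n\in B(z,\rho)$ and radii $s_n\to0$ giving a rescaled limit which does not depend on $x$. This limit solves $u'=Vu^p$ and blows up at time $0$ by Corollary~\ref{cor.closed}. It is therefore equal to $U$, and $H(x_n,s_n)\to0$.

For large $n$, \eqref{iter} shows that $x_n$ is flat. By Lemma~\ref{lem.dens} and Propositions~\ref{prop.inf} and~\ref{prop.closed}, we get $\mathcal G=\R^N$. Lemmas~\ref{lem.ball} and~\ref{lem.half} then give $\varphi\equiv0$ for $\theta$ in some maximal interval $(0,\theta_1)$. If $\theta_1<\theta_0$, then (F1) gives $|\varphi|\le\varepsilon_0$ on a larger interval, and Lemma~\ref{lem.half} contradicts maximality.
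\end{proof}

\section{Dimension of the blow-up set}\label{sec.dim}

Let $u$ be normalized and $d\in(N-1,N)$. We use half-open dyadic cubes $P$, of side $s(P)$. Call $P$ \emph{$d$-full} if every cover of $\Sigma\cap P$ by dyadic cubes $P_i$ satisfies $\sum s(P_i)^d\ge s(P)^d$. Let $\mathcal K_d(x)$ be the set of $k\ge0$ such that the cube of side $2^{-k}$ containing $x$ is $d$-full. A ball of radius $\rho$ is covered by $2^N$ dyadic cubes of side at most $4\rho$. Hence $\Sigma$ is $d$-thick at $(x,r_k)$ for every $k\in\mathcal K_d(x)$.

The next lemma is in the spirit of the dimension estimates for mean porous sets \cite{KR}.

\begin{lemma}\label{lem.tree}
For $\vartheta\in(0,1)$, the set $X$ of points $x\in\Sigma$ for which $\mathcal K_d(x)$ has lower density less than $\vartheta$ satisfies $\dim X\le d':=d+(N-d)\vartheta$.
\end{lemma}

\begin{proof}
We build a tree rooted at a unit cube $P_0$. The children of a full cube are its $2^N$ dyadic children. The children of a non-full cube $P$ are disjoint dyadic cubes $P_i\subsetneq P$ which cover $\Sigma\cap P$ and satisfy $\sum s(P_i)^d<s(P)^d$. Give each cube of the tree the weight $s(P)^d2^{-(N-d)n(P)}$, where $n(P)$ is the number of its full strict ancestors in the tree. The total weight of the children of a cube does not exceed its own weight. So any disjoint family in the tree has total weight at most $1$.

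For $x\in X\cap P_0$, there are arbitrarily large $n$ with $\#(\mathcal K_d(x)\cap[0,n))<\vartheta n$. The first cube $P\ni x$ of the tree with $s(P)\le2^{-n}$ has $n(P)<\vartheta n$, so its weight is at least $s(P)^{d'}$. Selecting maximal cubes, we obtain arbitrarily fine disjoint covers of $X\cap P_0$ with $\sum s(P)^{d'}\le1$.
\end{proof}

\begin{lemma}\label{lem.full}
For every $\varepsilon>0$ there is $d\in(N-\frac12,N)$, depending only on $N$, $m$, $p$, $M$ and $\varepsilon$, with the following property. For every normalized solution and every $x\in\Omega$, we have $H(x,r_k)\le\varepsilon$ for all but finitely many $k\in\mathcal K_d(x)$.
\end{lemma}

\begin{proof}
Otherwise there are $d_n\to N$, solutions $u_n$, points $x_n$, and indices $k_n\in\mathcal K_{d_n}(x_n)$, as large as we wish, with $H(x_n,r_{k_n})>\varepsilon$. Form a rescaled limit at $x_n$ with radii $r_{k_n}$. It satisfies $H(0,1)\ge\varepsilon$.

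For fixed $j$ and large $n$, we have $(2^{Nj}-1)2^{-jd_n}<1$. So each of the $2^{Nj}$ subcubes of side $2^{-k_n-j}$ of the full cube meets $\Sigma(u_n)$. By Corollary~\ref{cor.closed}, the blow-up set of the limit contains a cube. Proposition~\ref{prop.rig} then gives $H(0,1)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.local}]
Let $d_*$ be given by Lemma~\ref{lem.full} for $\varepsilon=\varepsilon_*(N-\frac12,\frac12)$, and set $\delta=(N-d_*)/4$. We first show that $\mathcal G\neq\emptyset$ for any normalized solution which violates \eqref{dim}.

Suppose that $\dim\Sigma>N-\delta$. By Lemma~\ref{lem.tree} with $\vartheta=3/4$, there is $x\in\Sigma$ such that $\mathcal K_{d_*}(x)$ has lower density at least $3/4$. By Lemmas~\ref{lem.full} and~\ref{lem.dens}, $x$ is of infinite order.

Suppose instead that $\dim\Sigma_{\rm flat}>N-1$. Choose $d\in(N-1,N)$ and $\vartheta\in(0,1/2)$ with $d+2\vartheta(N-d)<\dim\Sigma_{\rm flat}$. By Lemma~\ref{lem.tree}, there is a flat point $x$ such that $\mathcal K_d(x)$ has lower density at least $2\vartheta$. By Lemma~\ref{lem.dens}, $x$ is of infinite order. In both cases, $x\in\mathcal G$ by Proposition~\ref{prop.inf}.

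Now let $u$ be as in the theorem. By \eqref{norm}, $\Omega$ is covered by countably many balls on which $u$ is normalized, with constant $2M$, after a change of scale. We use the corresponding $\delta$. The set $\mathcal G$ consists of the points near which $(|x|^\sigma\tau)^\alpha u\to\kappa$ uniformly, so it does not depend on the normalization. It is open, and it is closed in $\Omega$ by Proposition~\ref{prop.closed}. If \eqref{dim} fails, it fails in one of the balls. Then $\mathcal G\ne\emptyset$, and $\mathcal G=\Omega$ by connectedness.

Finally, let $p<p_S$ and let $K\subset\Omega$ be compact. For $x_0\in K$ and $t$ close to $T$, we apply Proposition~\ref{prop.univ} to \eqref{norm}, with $T$ replaced by $t$ and $r=(T-t)^\beta$. This gives \eqref{typeI} with $M=\max\{1,M_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.rig}]
Theorem~\ref{th.local} gives $\Sigma=\R^N$, and Proposition~\ref{prop.rig} applies.
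\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
It suffices to exclude the second alternative of Theorem~\ref{th.local} in each component of $\Omega_\sigma$.

In case (b), Proposition~\ref{prop.univ} gives $u\le M_0\min\{t,T-t\}^{-\alpha}$. If $\Sigma=\R^N$, then Proposition~\ref{prop.rig} applies on $(t_0,T)$ for every $t_0>0$. So $u=\kappa\tau^{-\alpha}$, contrary to the assumption.

In case (a), consider the function $\tilde u$ in \eqref{norm} with $r=(T-t_0)^\beta$, and let $|x_0|\to\infty$. Since $\mu>0$, its weight tends to $1$ in $C^1_{\rm loc}(\R^N)$. By Proposition~\ref{prop.univ}, there is $M'$, depending only on $N$, $m$, $p$ and $t_0/T$, such that $\tilde u\le M'|t|^{-\alpha}$ on $[-1,0)\times\overline B(0,R)$ for any fixed $R$ and large $|x_0|$. By (a), $\tilde u(-1,\cdot)\to0$ uniformly on $\overline B(0,R)$. Lemma~\ref{lem.nd} then shows that $x_0\notin\Sigma$ for large $|x_0|$. Thus $\Sigma$ is bounded, whereas every component of $\Omega_\sigma$ is unbounded.
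\end{proof}

\end{document}
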